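\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Dd}{\mathscr{D}}
\newcommand{\Ee}{\mathscr{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\w}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\pd}{\partial}
\newcommand{\Ten}{\otimes}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}

\newcommand{\point}[1][]{\subsection{#1}}
\newtheorem{theorem}[subsection]{Theorem}
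\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\title{Differential Tannakian categories in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the differential fields of positive characteristic over which
the differential Tannakian formalism holds without a differential fibre
functor being given.

Let $K$ be such a field, with finitely many commuting derivations. Every
Tannakian category over $K$ with a differential structure is the category of
representations of a differential group scheme if and only if $K$ has
dimension at most one, every integrable linear system over $K$ has a
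fundamental matrix in $K$, and $K$ has injective dimension at most one over
its ring of differential operators. All differentially closed fields satisfy
these conditions, and no perfect field does. For strict iterative
derivations, the first condition alone is necessary and sufficient.
\end{abstract}
\maketitle

\section*{Introduction}
This paper is concerned with the existence of differential fibre functors
over fields of characteristic $p>0$. The differential Tannakian formalism of
Ovchinnikov \cite{Ovc} and Kamensky \cite[Theorem~4.5.5]{Kam09} identifies a
tensor category carrying a differential structure with the category of
representations of a differential group. It is stated in characteristic $0$,
and its input includes a fibre functor over the base field that respects the
differential structure. We work in characteristic $p$, assume only that the
underlying tensor category is Tannakian, and find the exact condition on the
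base field for the conclusion to hold.

Once a compatible fibre functor is given, the duality is well understood.
Kamensky \cite{Kam13} proved it in any characteristic and for very general
operators, and Gillet, Gorchinskiy and Ovchinnikov \cite{GGO} developed it for
several derivations. Both papers also contain existence results. A
differential fibre functor over a differentially closed field of
characteristic $0$ is obtained in \cite{GGO}. In \cite{Kam13} a fibre functor
is descended to a base field that is closed with respect to the operators, for
instance a separably closed field of imperfection degree one with an iterative
derivation. These results start from a compatible fibre functor over a larger
ring, and they concern finitely generated categories.

The results we take as models involve no derivations. Deligne showed that a
Tannakian category of any size over an algebraically closed field is neutral
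(\cite{Del11}, see \cite{Cou}). Grothendieck and Springer showed that a gerbe
of finite type with smooth automorphism groups over a perfect field of
cohomological dimension at most one is neutral (\cite{Spr}).

Our main result is Theorem~\ref{thm:main}. For a field $K$ of characteristic
$p$ with one derivation, which is the setting of \cite{Kam09} apart from the
characteristic, it reads as follows. \emph{Every Tannakian category over $K$
with a differential structure has a differential fibre functor over $K$ if and
only if all finite extensions of $K$ have trivial Brauer group and every linear
differential equation over $K$ has a full set of solutions in $K$.} With several
commuting derivations there is one further condition, the vanishing of an
$\Ext^2$. No finiteness is assumed of the category and no smoothness of its
groups. It follows that Deligne's theorem holds for differential categories
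over every differentially closed field of characteristic $p$
(Corollary~\ref{cor:closed}), and fails over every perfect field
(Remark~\ref{rem:perfect}). Iterative derivations behave differently: over a
strict iterative field the condition on Brauer groups is by itself necessary
and sufficient (Theorem~\ref{thm:iter}).

The condition on linear equations is the distinctive feature of
characteristic $p$. In characteristic $0$, conditions of this kind are known to
govern torsors, that is, the \emph{uniqueness} of differential fibre functors
(\cite{Pil,MO}). Here it is needed for \emph{existence}, and uniqueness fails
over every field (Remark~\ref{rem:unique}). The reason is that the Frobenius
twist of any object carries a canonical connection, which a differential fibre
functor must trivialise. Conversely, we build the fibre functor out of the
horizontal vectors of Frobenius twists.

Several ideas are borrowed. Extending a fibre functor from one subcategory to
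the next by Zorn's lemma is Deligne's method. The passage to the normaliser of
a torus in Proposition~\ref{prp:smooth} is Springer's. Section~\ref{frob}
combines Cartier descent with Hochschild's approach to the Brauer group through
restricted Lie algebras \cite{Hoc}. The problem of making separately chosen
connections commute was studied in characteristic $0$ in \cite{GO}, and our
Lemma~\ref{lem:flat} treats it by a Frattini argument of the kind familiar for
Lie algebras.

Section~\ref{tan} contains background. Section~\ref{dif} gives the definitions
and states the main theorem. Section~\ref{frob} contains the two results on
Frobenius twists on which it rests, and the proof is in Section~\ref{proof}.
Section~\ref{iter} deals with iterative derivations.

\subsection*{Questions}
We leave two questions open.
\begin{enumerate}
\item Theorem~\ref{thm:main} covers all differential fields of characteristic
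$p$, but Theorem~\ref{thm:iter} covers only strict iterative fields. What is the
criterion for the others, and for the general fields with operators of
\cite{Kam13}?
\item Our proofs are algebraic. Is there a model theoretic proof of
Corollary~\ref{cor:closed}, using the first order theory attached to a category
in \cite{Kam09}? It would have to account for the failure of uniqueness.
\end{enumerate}

\section{Tannakian categories}\label{tan}
We collect here what we need about categories without derivations. Throughout
the paper, $K$ is a field of characteristic $p>0$.

\point[Fibre functors]
A \emph{tensor category} over $K$ is an essentially small, rigid, abelian
symmetric monoidal category $\Cc$, with biadditive tensor product and
$\End(\1)=K$. A \emph{fibre functor} over a $K$-algebra $R$ is an exact
$K$-linear tensor functor to finitely generated projective $R$-modules. The
category is \emph{Tannakian} if it has a fibre functor over some $R\ne0$. For
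an internal characterisation of this property, see \cite{Cou}. The fibre
functors of a Tannakian category form an affine gerbe, the category is that of
vector bundles on the gerbe, and every affine gerbe arises in this way
(\cite{Del90}). Identities between morphisms can be checked after applying a
fibre functor over a field.

\point[Subcategories]\label{tan:sub}
A \emph{subcategory} $\Cc'\subseteq\Cc$ will always be strictly full and closed
under sums, tensor products, duals and subquotients. We write
$\langle\Cc',X\rangle$ for the subcategory generated by $\Cc'$ and an object
$X$. Restriction to $\Cc'$ is faithfully flat on schemes of isomorphisms
between fibre functors (\cite[Proposition~3.10]{BV}). Hence the extensions to
$\Cc$ of a given fibre functor of $\Cc'$ over $K$ form an affine gerbe. We call
its automorphism groups the \emph{relative groups} of $\Cc$ over $\Cc'$.

If $\Cc=\langle\Cc',X\rangle$, the relative group of an extension $\w$ is a
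closed subgroup of $\GL(\w(X))$. An affine gerbe whose groups are of finite
type is said to be of finite type. It has a point over a finite separable
extension, and its groupoid of points commutes with filtered colimits of
algebras (\cite[Proposition~3.1, Corollary~3.2]{BV}).

\point[Frobenius twists]
Let $F^*\colon\Cc\to\Cc$ be the pullback along the absolute Frobenius of the
gerbe. It is an exact tensor functor, with $F^*(a)=a^p$ for $a\in K$. The object
$F^*X$ is the image of the symmetric tensors of $X^{\Ten p}$ in $\Sym^pX$, so
every subcategory is stable under $F^*$. For a fibre functor $\w$ and
$v\in\w(X)$, we write $v^{(p)}$ for the element $v^p$ of
$\w(F^*X)\subseteq\Sym^p\w(X)$. The map $v\mapsto v^{(p)}$ is additive,
$p$-linear and compatible with tensor products, and it takes bases to bases.

\point[Fields of dimension at most one]\label{tan:dim}
We write $\dim K\le1$ if $\Br(L)=0$ for every finite separable extension $L/K$.
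The same then holds for all algebraic extensions, and the absolute Galois group
$\Gamma$ of $K$ has cohomological dimension at most one
(\cite[II.3.1]{Ser}). Thus $H^2(\Gamma,A)=0$ for torsion modules $A$,
$H^3(\Gamma,A)=0$ for all discrete modules, and every extension of $\Gamma$ by
a finite group splits (\cite[I.3.2, I.5.9]{Ser}). Moreover $H^2(K,T)=0$ for
every torus $T$. Indeed, $T=P/S$ with $S$ a torus and $P$ a quasi-trivial
torus, and $H^2(K,P)=H^3(K,S)=0$.

The fields in our main theorem are imperfect, so we include a proof of the
following form of Springer's theorem.

\begin{prop}\label{prp:smooth}
If $\dim K\le1$, an affine gerbe of finite type over $K$ with smooth
automorphism groups has a $K$-point.
\end{prop}
\begin{proof}
Let $x$ be a point over the separable closure $K^s$, with automorphism group
$G$. Since $G$ is smooth, $x$ is isomorphic to all its conjugates. The pairs
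consisting of $\sigma\in\Gamma$ and an isomorphism $\sigma x\to x$ therefore
form an extension
\[
1\to G(K^s)\to\Ee\to\Gamma\to1 .
\]
A model of $x$ over a finite extension splits it over an open subgroup of
$\Gamma$. This makes $\Ee$ a topological group in which $G(K^s)$ is discrete. A
continuous splitting is a descent datum for $x$, so it suffices to find one.

Let $T$ be a maximal torus of $G$. The group $\Ee$ acts on $G$ by semilinear
automorphisms, and the maximal tori are conjugate under $G(K^s)$
(\cite[A.2.10]{CGP}). So the stabiliser $\Ee_1$ of $T$ maps onto $\Gamma$. Let
$Z$ be the centraliser of $T$ in $G^0$. Then $\Ee_1/Z(K^s)$ is an extension of
$\Gamma$ by a finite group. It splits, and we obtain a subgroup of $\Ee_1$ that
is an extension of $\Gamma$ by $Z(K^s)$.

As $Z/T$ is unipotent, $Z(K^s)/T(K^s)$ is solvable of finite exponent. Applying
the vanishing of $H^2$ to the successive quotients of its derived series, we
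obtain a subgroup that is an extension of $\Gamma$ by $T(K^s)$. This subgroup
defines a $K$-form of $T$, and it splits because $H^2$ of that form is zero.
\end{proof}

\section{Differential Tannakian categories}\label{dif}
In this section we set up the differential notions and state the main theorem.
Fix commuting derivations $\delta_1,\dots,\delta_m$ of $K$. Let $\Dd$ be the
ring of differential operators $K[\delta_1,\dots,\delta_m]$, with basis the
monomials in the $\delta_i$. Let $\tau_i\colon K\to K[\eps_i]$, where
$\eps_i^2=0$, be the homomorphism $a\mapsto a+\eps_i\delta_i(a)$. We allow
$m=0$, since that case is used in Section~\ref{iter}.

\begin{defn}\label{def:dif}
A \emph{differential structure} on a tensor category $\Cc$ over $K$ consists of
the following data.
\begin{enumerate}
\item For each $i$, an additive tensor functor $\pd_i$ from $\Cc$ to flat
$K[\eps_i]$-modules in $\Cc$, whose reduction modulo $\eps_i$ is the identity
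functor, and such that $\pd_i(a)=\tau_i(a)$ for $a\in K$. Here modules are
tensored over $K[\eps_i]$, and flatness means that we have an exact sequence
\[
0\to X\xrightarrow{\iota_i}\pd_iX\xrightarrow{\pi_i}X\to0,
\qquad \iota_i\pi_i=\eps_i .
\]
\item For $i\ne j$, a $K[\eps_i,\eps_j]$-linear isomorphism of tensor functors
$c_{ij}\colon\pd_i\pd_j\to\pd_j\pd_i$, which is the identity modulo $\eps_i$
and modulo $\eps_j$. We require that $c_{ji}=c_{ij}^{-1}$, and that for distinct
$i,j,l$ the two isomorphisms $\pd_i\pd_j\pd_l\to\pd_l\pd_j\pd_i$ composed of
three such transpositions coincide.
\end{enumerate}
A \emph{differential Tannakian category} is a Tannakian category with a
differential structure. A subcategory is \emph{differential} if it is stable
under the $\pd_i$.
\end{defn}

The functors $\pd_i$ are exact. For $m=1$ this is the differential structure of
\cite[\S4.2]{Kam09}, since the prolongation category used there is the category
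of flat $K[\eps]$-modules (see \cite{Kam13}). Our use of the word ``Tannakian''
is wider than in \cite{Kam09,GGO}: no compatible fibre functor is assumed, over
any ring. In terms of the gerbe $\Gg$, the functor $\pd_i$ is a morphism
$\Gg\times\Spec\FF_p[\eps_i]\to\Gg$ lying over $\tau_i$. In this form the
structure passes to $\Gg_L$, for any differential extension field $L$.

\point[Differential fibre functors]
Let $\w$ be a fibre functor over $K$. A \emph{connection} on $\w$ in the
direction $i$ is a natural additive map $d_i\colon\w(X)\to\w(\pd_iX)$ with
\[
\pi_id_i=\mathrm{id},\qquad d_i(av)=\tau_i(a)d_i(v),\qquad
d_i(v\Ten w)=d_i(v)\Ten d_i(w).
\]
Equivalently, it is an isomorphism
\begin{equation}\label{eq:conn}
K[\eps_i]\Ten_{\tau_i}\w\longrightarrow\w\circ\pd_i
\end{equation}
of fibre functors over the $K$-algebra $(K[\eps_i],\tau_i)$ that lifts the
identity of $\w$. Connections $d_1,\dots,d_m$ are \emph{flat} if
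$c_{ij}d_id_j=d_jd_i$ for all $i\ne j$. A \emph{differential fibre functor} is
a fibre functor with flat connections. The same definitions apply over a
differential extension field. We call $\Cc$ \emph{neutral} if it has a
differential fibre functor over $K$.

\begin{example}[cf.\ \cite{GGO}]\label{ex:groupoid}
Let $(R,A)$ be a Hopf algebroid over $K$, with $R\ne0$ and $A$ faithfully flat
over $R\Ten_KR$. Suppose that the $\delta_i$ extend to commuting derivations of
$R$ and $A$, compatible with all the structure maps. The $A$-comodules that are
finitely generated and projective over $R$ form a Tannakian category. It has
the differential structure $\pd_iV=R[\eps_i]\Ten_{\tau_i}V$, with $c_{ij}$
induced by the commutation of $\tau_i$ and $\tau_j$.

When $R=K$, we call $G=\Spec A$ a \emph{differential group scheme}, and the
category is $\Rep_G$. The forgetful functor, with $d_i(v)=1\Ten v$, is a
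differential fibre functor.
\end{example}

\point[The neutral case]\label{dif:neutral}
Conversely, every neutral category has the form $\Rep_G$
(\cite{Kam09,Kam13,GGO}). We recall the reason. Let $G$ be the automorphism
group scheme of the fibre functor underlying a differential fibre functor $\w$.
Transporting the action of $g\in G(R)$ on $\w\circ\pd_i$ through
\eqref{eq:conn} gives a point of $G$ over $(R[\eps_i],\tau_i)$ that lifts $g$.
This defines a derivation of the Hopf algebra of $G$ extending $\delta_i$.
These derivations commute, by flatness and because $g$ commutes with $c_{ij}$.
Saavedra's equivalence $\Cc\to\Rep_G$ then respects the differential
structures, by \eqref{eq:conn}.

\begin{theorem}\label{thm:main}
Let $K$ be a field of characteristic $p>0$ with $m$ commuting derivations. The
following are equivalent.
\begin{enumerate}
\item Every differential Tannakian category over $K$ is neutral, and hence
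equivalent to $\Rep_G$ for a differential group scheme $G$ over $K$.
\item The field $K$ satisfies the following three conditions.
\begin{enumerate}
\item[(a)] $\dim K\le1$.
\item[(b)] Every $\Dd$-module of finite dimension over $K$ is spanned by its
horizontal vectors, that is, by the vectors killed by all the $\delta_i$.
\item[(c)] $\Ext^2_\Dd(M,K)=0$ for every left $\Dd$-module $M$.
\end{enumerate}
\end{enumerate}
Condition \textup{(c)} always holds if $m\le1$.
\end{theorem}

\point\label{dif:ext}
We shall use (c) in the following form. The space $V=\Hom_K(M,K)$ carries the
commuting operators $(\nabla_ix)(\mu)=\delta_i(x(\mu))-x(\delta_i\mu)$. The
Spencer resolution $\Dd\Ten_K(\Lambda^\bullet K^m\Ten_KM)$ of $M$ identifies
$\Ext^2_\Dd(M,K)$ with the group of alternating families $\kappa_{ij}\in V$
satisfying
\begin{equation}\label{eq:cocycle}
\nabla_i\kappa_{jl}+\nabla_j\kappa_{li}+\nabla_l\kappa_{ij}=0,
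\end{equation}
modulo the families $\nabla_ix_j-\nabla_jx_i$ with $x_i\in V$. In particular
it vanishes for $m\le1$.

\point[The canonical connection on a Frobenius twist]\label{dif:can}
For any fibre functor $\w$ over an algebra $R$, the functor $\w\circ\pd_i$ is a
fibre functor over $R[\eps_i]$. So $w\in\w(\pd_iX)$ gives an element
$w^{(p)}\in\w(\pd_iF^*X)$, and this element depends only on $\pi_i(w)$, because
$\eps_i^p=0$. It follows that the morphism $\Sym^p\pd_iX\to\pd_i\Sym^pX$ given
by the tensor structure of $\pd_i$ carries $F^*\pd_iX$ into $\pd_iF^*X$ and
kills $F^*(\iota_iX)$. We obtain a morphism in $\Cc$,
\[
s_i\colon F^*X\to\pd_iF^*X,\qquad
s_i(v^{(p)})=\tilde v^{(p)}\quad\text{for any lift $\tilde v$ of $v$}.
\]
It is natural in $X$, compatible with tensor products, and a section of
$\pi_i$. In particular $\pd_iF^*X\simeq F^*X\oplus F^*X$. Furthermore
$c_{ij}\pd_i(s_j)s_i=\pd_j(s_i)s_j$, since both sides send $v^{(p)}$ to
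$w^{(p)}$, for any lift $w$ of $v$ to $\w(\pd_j\pd_iX)$.

Now let $(\w',d)$ be a differential fibre functor over $K$ on a differential
subcategory $\Cc'$, and let $X$ be an object of $\Cc$ with $F^*X\in\Cc'$. Define
operators $\nabla_i$ on $\w'(F^*X)$ by
\begin{equation}\label{eq:nabla}
\iota_i\nabla_i(u)=d_i(u)-s_i(u).
\end{equation}
They are natural in $X$, and satisfy the Leibniz rule for scalars and for
tensor products. They also commute. Indeed,
\[
d_id_ju=\pd_i(s_j)s_iu+\pd_i(s_j)\iota_i\nabla_iu+\pd_i(\iota_j)s_i\nabla_ju
+\pd_i(\iota_j)\iota_i\nabla_i\nabla_ju,
\]
and $c_{ij}$ carries the sum of the first three terms to the corresponding sum
for $d_jd_iu$. So $\w'(F^*X)$ is a $\Dd$-module.

If $X$ itself is in $\Cc'$ and $v\in\w'(X)$, then
$d_i(v^{(p)})=(d_iv)^{(p)}=s_i(v^{(p)})$. Hence
\begin{equation}\label{eq:horizontal}
\nabla_i(v^{(p)})=0 .
\end{equation}

\section{Descent along Frobenius}\label{frob}
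This section makes no use of a differential structure. We fix Tannakian
categories $\Cc'\subseteq\Cc$ over $K$ such that $F^*\Cc\subseteq\Cc'$. The
first result says that first order deformations of fibre functors can be
compared on Frobenius twists.

\begin{lemma}\label{lem:lift}
Let $L$ be a field, and fix a $K$-algebra structure on $L[\eps]$. Let
$\w_1,\w_2$ be fibre functors of $\Cc$ over $L[\eps]$, let $e$ be an
isomorphism between their reductions modulo $\eps$, and let $r$ be an
isomorphism between their restrictions to $\Cc'$ that lifts $e$. Suppose that
$r(v^{(p)})=w^{(p)}$ whenever $X\in\Cc$ and the reductions of $v\in\w_1(X)$ and
$w\in\w_2(X)$ correspond under $e$. Then $r$ extends to an isomorphism
$\w_1\to\w_2$ lifting $e$.
\end{lemma}
\begin{proof}
Suppose first that $\Cc=\langle\Cc',X\rangle$. The scheme $Q$ of isomorphisms
extending $r$ is flat over $L[\eps]$, by~\ref{tan:sub}. Choose bases of
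$\w_1(X)$ and $\w_2(X)$ whose reductions correspond under $e$. Then $Q$ is a
closed subscheme of $\GL_n$. Its special fibre is a subgroup $N$ of $\GL_n$
over $L$, and $e$ is the identity matrix.

Let $z_{ab}$ be the entries of $g-1$, where $g$ is the universal matrix over
$Q$. On $F^*X$ the universal isomorphism is given by the $p$-th powers of the
entries of $g$. It also equals $r$, whose matrix is the identity by hypothesis.
So $z_{ab}^p=0$ on $Q$, and in particular $N$ has height at most one.

Among the $z_{ab}$, choose $z_1,\dots,z_d$ giving a basis of the cotangent
space of $N$ at the identity. The coordinate ring of $N$ is then
$L[z_1,\dots,z_d]/(z_1^p,\dots,z_d^p)$ (\cite[II, \S7, no.~4]{DG}). Therefore
the homomorphism
\[
L[\eps][z_1,\dots,z_d]/(z_1^p,\dots,z_d^p)\to\mathcal{O}(Q)
\]
is an isomorphism modulo $\eps$. By flatness it is an isomorphism. Setting the
$z_k$ to zero gives the required point of $Q$.

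In general, for each $X$, the extensions of $r$ to $\langle\Cc',X\rangle$ that
lift $e$ form a non-empty affine space over the finite dimensional Lie algebra
of the corresponding group $N$. The restriction maps are affine. A filtered
inverse limit of such spaces is non-empty, by linear compactness.
\end{proof}

\point[Forms]\label{frob:forms}
Let $\w'$ be a fibre functor of $\Cc'$ over $K$, and put
\[
\Phi(X)=\w'(F^*X),\qquad X\in\Cc .
\]
This is a fibre functor of $\Cc$ over $K$, where $K$ is viewed as a $K$-algebra
through Frobenius. Let $E$ be a field with $K^p\subseteq E\subseteq K$, and let
$\Bb$ be a subcategory containing $\Cc'$. An \emph{$E$-form} on $\Bb$ is a
subfunctor $\Psi$ of $\Phi|_\Bb$, consisting of $E$-subspaces, such that
\begin{enumerate}
\item $K\Ten_E\Psi(X)\to\Phi(X)$ is an isomorphism;
\item $u\Ten u'\in\Psi(X\Ten Y)$ for $u\in\Psi(X)$ and $u'\in\Psi(Y)$;
\item $v^{(p)}\in\Psi(X)$ for $X\in\Cc'$ and $v\in\w'(X)$.
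\end{enumerate}
An $E$-form is a fibre functor over $E$. In particular, a $K^p$-form $\Psi_0$
becomes a fibre functor $\w$ over $K$ when we let $a\in K$ act by $a^p$. The map
$v\mapsto v^{(p)}$ identifies $\w'$ with the restriction of $\w$ to $\Cc'$.

An element $u$ of $\Phi(X)=\w'(F^*X)$ has a power $u^{(p)}$ with respect to
$\Phi$, and another with respect to $\w'$. Both lie in $\w'(F^*F^*X)$, and they
are equal. To see this, extend $\w'$ to $\Cc$ over a larger field; both
operations are $p$-linear, and both take $v^{(p)}$ to $(v^{(p)})^{(p)}$. We note
two consequences.
\begin{enumerate}
\item[(i)] Any form $\Psi$ contains $u^{(p)}\in\Phi(F^*X)$, for every $X\in\Cc$
and $u\in\Phi(X)$.
\item[(ii)] If $\w$ comes from a $K^p$-form $\Psi_0$ and
$u\in\w(X)=\Psi_0(X)$, then the identification of $\w(F^*X)$ with
$\w'(F^*X)=\Phi(X)$ takes $u^{(p)}$ to $u$.
\end{enumerate}

\begin{prop}\label{prp:forms}
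If $\dim K\le1$, every $E$-form $\Psi$ on $\Cc$ contains a $K^p$-form on $\Cc$.
\end{prop}
\begin{proof}
The elements $v^{(p)}$ make up a $K^p$-form on $\Cc'$. By Zorn's lemma there is
a maximal pair consisting of a subcategory $\Bb\supseteq\Cc'$ and a $K^p$-form
$\Psi_0\subseteq\Psi$ on $\Bb$. Suppose that $X\notin\Bb$, and put
$\Bb_1=\langle\Bb,X\rangle$.

The extensions of $\Psi_0$ to $\Bb_1$ form a gerbe of finite type over $K^p$,
and $\Psi$ is a point of it over $E$. By~\ref{tan:sub}, this point comes from a
finite extension $E_1\subseteq E$ of $K^p$. In other words, there is an
$E_1$-form $\Psi_1\subseteq\Psi$ on $\Bb_1$ containing $\Psi_0$. Choose it with
$[E_1:K^p]$ minimal. By the maximality of $\Bb$ we have $E_1\ne K^p$. Write
$E_1=E_0(a)$, with $K^p\subseteq E_0$ and $[E_1:E_0]=p$. We shall reach a
contradiction by finding an $E_0$-form in $\Psi_1$ that contains $\Psi_0$.

Let $\theta$ be the $E_0$-derivation of $E_1$ with $\theta(a)=a$, so that
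$\theta^p=\theta$. Call a natural additive endomorphism $y$ of $\Psi_1$
\emph{admissible} if it kills $\Psi_0$ and
$y(u\Ten u')=yu\Ten u'+u\Ten yu'$. Say that it has \emph{type $\theta$} if
$y(cu)=cy(u)+\theta(c)u$ for $c\in E_1$, and \emph{type $0$} if it is
$E_1$-linear. Taking $p$-th powers preserves admissibility and type. An
admissible operator of type $0$ is determined by its action on $\Psi_1(X)$.

\emph{Step 1: there is an admissible $y$ of type $\theta$.} Consider the two
fibre functors $E_1[\eps]\Ten_{1+\eps\theta}\Psi_1$ and
$E_1[\eps]\Ten_{E_1}\Psi_1$ on $\Bb_1$. Both reduce to $\Psi_1$, and both
restrict to $E_1[\eps]\Ten_{K^p}\Psi_0$ on $\Bb$. For $Y\in\Bb_1$ and
$u\in\Psi_1(Y)$, the element $u^{(p)}$ lies in $\Psi_0(F^*Y)$,
by~\ref{frob:forms}(i). So the hypothesis of Lemma~\ref{lem:lift}, for
$\Bb\subseteq\Bb_1$, holds for the elements $1\Ten u$, and hence for all
elements. The resulting isomorphism has the form
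$1\Ten u\mapsto1\Ten u+\eps\Ten y(u)$, with $y$ as required.

\emph{Step 2: we may assume that $y^p=y$.} The space $\Psi_1(X)$ has finite
dimension over $E_0$. After replacing $y$ by $y^{p^n}$ for large $n$, its action
on this space is diagonalisable over a finite Galois extension $L$ of $E_0$.
Extend scalars to $L$, so that $E_1$ is replaced by the field $L(a)$.

The operator $w=y^p-y$ is admissible of type $0$, commutes with $y$, and is
diagonalisable over $L$ on $\Psi_1(X)$. Let $\lambda_1,\dots,\lambda_s$ be a
basis of the $\FF_p$-span of its eigenvalues. Since the Moore determinant of
the $\lambda_k$ is non-zero, there are additive polynomials $f_k$ over $L$ with
$f_k(\lambda_k)=1$ and $f_k(\lambda_l)=0$ for $l\ne k$. The operators
$e_k=f_k(w)$ are admissible of type $0$, and
\[
e_k^p=e_k,\qquad w=\sum_k\lambda_ke_k ,
\]
because these identities hold on $L\Ten_{E_0}\Psi_1(X)$.

The algebra $A$ generated by $L(a)$ and $w$ is commutative, and stable under
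$\ad y$ and under the Galois group of $L/E_0$. For $z\in A$, Jacobson's formula
gives
\[
(y+z)^p-(y+z)=w+\varphi(z),\qquad \varphi(z)=z^p+(\ad y)^{p-1}z-z .
\]
The map $\varphi$ is additive and Galois equivariant. For $c\in L(a)$ we have
$\varphi(c)=c^p+\theta^{p-1}(c)-c$ and $\varphi(ce_k)=\varphi(c)e_k$.

We claim that every $\mu\in L$ equals $\varphi(c)$ for some $c\in L(a)$. The
cyclic algebra generated over $L(a)$ by an element $t$ with $ta-at=a$ and
$t^p-t=\mu$ is central simple of degree $p$ over $L$. It splits, since $L$ is a
finite extension of $K^p\simeq K$. Its simple module therefore has dimension
one over $L(a)$. On this module $t$ acts as $\theta+c$ for some $c\in L(a)$, and
then $\mu=(\theta+c)^p-(\theta+c)=\varphi(c)$.

Choose $b\in L$ with $\Tr_{L/E_0}(b)=1$, and $c_k\in L(a)$ with
$\varphi(c_k)=-b\lambda_k$. Let $z$ be the sum of the Galois conjugates of
$\sum_kc_ke_k$. It is an admissible operator of type $0$, defined on $\Psi_1$
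itself, and $\varphi(z)=-\Tr_{L/E_0}(b)w=-w$. So we may replace $y$ by $y+z$.

\emph{Step 3.} Now $\Psi_1$ is the sum of the eigenspaces of $y$, with
eigenvalues in $\FF_p$, and the eigenspace for $j$ is $a^j\ker(y)$. Hence
$\ker(y)$ is an $E_0$-form on $\Bb_1$ containing $\Psi_0$. This is the desired
contradiction.
\end{proof}

\section{The existence of differential fibre functors}\label{proof}
We now prove Theorem~\ref{thm:main}. The remaining ingredient, needed only for
$m\ge2$, is a way of making connections flat.

\begin{lemma}\label{lem:flat}
Assume \textup{(c)}. Let $\Bb$ be a differential Tannakian category, $\Cc'$ a
differential subcategory, and $\w$ a fibre functor of $\Bb$ over $K$ with
connections $d_1,\dots,d_m$ that are flat on $\Cc'$. Then $\w$ has flat
connections with the same restrictions to $\Cc'$.
\end{lemma}
\begin{proof}
Let $\fn$ be the Lie algebra of natural $K$-linear endomorphisms $x$ of $\w$
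that vanish on $\Cc'$ and satisfy $x(v\Ten w)=xv\Ten w+v\Ten xw$. It is closed in
$\prod_X\End(\w(X))$, hence linearly compact. The ideals
$\fn_X=\{x:x|_{\w(X)}=0\}$ are a basis of neighbourhoods of $0$. For
$x_i\in\fn$, the map $d_i+\iota_ix_i$ is again a connection, and it agrees with
$d_i$ on $\Cc'$.

By Definition~\ref{def:dif}(2), the composite $\pd_I$ of the $\pd_i$ for $i$ in
a set $I$ is independent of their order, up to canonical isomorphism. So natural
additive maps $\w\to\w\circ\pd_I$, for pairwise disjoint sets $I$, can be
composed associatively, and their commutators satisfy the Jacobi identity. The
maps $\iota_i$ are injective and commute with the other maps, by naturality.

The commutator $[d_i,x]$ is killed by $\pi_i$, and for $i\ne j$ the commutator
$[d_i,d_j]$ is killed by $\pi_i$ and $\pi_j$. We may therefore write
\[
[d_i,x]=\iota_iD_i(x),\qquad [d_i,d_j]=\iota_i\iota_j\kappa_{ij},
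\qquad\kappa_{ii}=0 .
\]
The axioms for a connection show that $D_i(x)$ and $\kappa_{ij}$ lie in $\fn$,
and that $D_i(ax)=aD_i(x)+\delta_i(a)x$. The map $D_i$ is continuous, since it
sends $\fn_{\pd_iX}$ into $\fn_X$. By the Jacobi identity, $D_i$ is a
derivation of $\fn$, and
\[
[D_i,D_j]=\ad\kappa_{ij},\qquad
D_i\kappa_{jl}+D_j\kappa_{li}+D_l\kappa_{ij}=0 .
\]
Hence $\fa=\fn\oplus Ke_1\oplus\dots\oplus Ke_m$ is a Lie algebroid over $K$,
with $[e_i,x]=D_i(x)$ and $[e_i,e_j]=\kappa_{ij}$, in which $e_i$ acts on $K$ by
$\delta_i$ and $\fn$ acts by $0$. The connections $d_i+\iota_ix_i$ are flat
precisely when the elements $e_i+x_i$ commute.

By Zorn's lemma and linear compactness, there is a minimal closed $K$-subspace
$\fb\subseteq\fa$ that is closed under the bracket and maps onto $\fa/\fn$. Put
$\fm=\fb\cap\fn$ and $\fm_X=\fb\cap\fn_X$. It suffices to prove that $\fm=0$.

For $x\in\fm$, the operator $\ad x$ on $\fb$ is $K$-linear, has image in $\fm$,
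and preserves each $\fm_X$. Taking the limit of its Fitting decompositions on
the finite dimensional spaces $\fb/\fm_X$, we find that the closed subspace
\[
\fb^0=\{b\in\fb:(\ad x)^nb\to0\}
\]
satisfies $\fb^0+\fm=\fb$. It is closed under the bracket, because
$(\ad x)^{p^n}$ is a derivation and the bracket is continuous in each variable.
So $\fb^0=\fb$. By Engel's theorem, every $\fm/\fm_X$ is nilpotent.

Suppose that $\fm\ne0$. Then the closed span $\fm'$ of $[\fm,\fm]$ is a proper
subspace of $\fm$, and it is an ideal of $\fb$. Choose $b_i\in\fb$ lifting
$e_i$. The $\ad b_i$ induce commuting continuous operators $\nabla_i$ on the
linearly compact space $V=\fm/\fm'$. Its continuous dual $M$ is thus a
$\Dd$-module, and $V=\Hom_K(M,K)$ as in~\ref{dif:ext}. The classes of the
$[b_i,b_j]$ satisfy \eqref{eq:cocycle}. By (c), we may change the $b_i$ by
elements of $\fm$ so that $[b_i,b_j]\in\fm'$. Then $\fm'+\sum_iKb_i$ contradicts
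the minimality of $\fb$.
\end{proof}

\point[Proof of Theorem~\ref{thm:main}: sufficiency]
Assume (a), (b) and (c), and let $\Cc$ be a differential Tannakian category.
The subcategory generated by $\1$ is differential, and $\Hom(\1,-)$ is a
differential fibre functor on it. By Zorn's lemma there is a maximal pair
consisting of a differential subcategory $\Cc'$ and a differential fibre functor
$(\w',d)$ on $\Cc'$ over $K$. Suppose that $\Cc'\ne\Cc$.

We claim that there is a differential subcategory $\Bb$, properly containing
$\Cc'$, of one of the following two kinds:
\begin{enumerate}
\item[(S)] $\Bb=\langle\Cc',Y\rangle$, and the relative groups of $\Bb$ over
$\Cc'$ are smooth;
\item[(F)] $F^*\Bb\subseteq\Cc'$.
\end{enumerate}
If $F^*\Cc\subseteq\Cc'$, take $\Bb=\Cc$. Otherwise choose $X$ with
$F^*X\notin\Cc'$, and put $Y_n=(F^*)^nX$ and $\Bb_n=\langle\Cc',Y_n\rangle$. For
$n\ge1$ we have $\pd_iY_n\simeq Y_n\oplus Y_n$, by~\ref{dif:can}. As $\pd_i$ is
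an exact tensor functor, $\Bb_n$ is then differential.

If some $Y_n$ lies in $\Cc'$, let $n\ge1$ be the last index with
$Y_n\notin\Cc'$. Then $\Bb_n$ is of kind (F). Suppose that no $Y_n$ lies in
$\Cc'$, and let $N$ be a relative group of $\Bb_0$, over some field. The
corresponding relative group of $\Bb_n$ is the image of $N$ in its action on
the fibre of $Y_n$, which is the quotient of $N$ by its $n$-th Frobenius kernel.
For large $n$ this quotient is smooth
(\cite[VII$_{\mathrm A}$, 8.3]{SGA3}), so $\Bb_n$ is of kind (S). This proves
the claim.

We now extend $\w'$ and each $d_i$ separately to $\Bb$.

In case (S), $\w'$ extends to a fibre functor $\w$ of $\Bb$ over $K$, by
Proposition~\ref{prp:smooth}. The isomorphisms \eqref{eq:conn} that restrict to
$d_i$ on $\Cc'$ form a scheme over $K[\eps_i]$, which is a torsor under a
relative group, and hence smooth. The identity of $\w$ is a point of its special
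fibre. This point lifts, so $d_i$ extends to $\Bb$.

In case (F), apply Section~\ref{frob} to $\Cc'\subseteq\Bb$. By~\ref{dif:can},
each $\Phi(X)=\w'(F^*X)$ is a finite dimensional $\Dd$-module. Let $\Psi(X)$ be
its space of horizontal vectors, and let $E\supseteq K^p$ be the field of
constants of $K$. Horizontal vectors that are independent over $E$ remain so
over $K$. So (b) and \eqref{eq:horizontal} show that $\Psi$ is an $E$-form. By
Proposition~\ref{prp:forms} it contains a $K^p$-form, which gives an extension
$\w$ of $\w'$ to $\Bb$.

Let $u\in\w(X)$. By~\ref{frob:forms}(ii), the element
$u^{(p)}\in\w(F^*X)=\Phi(X)$ lies in $\Psi(X)$, so it is horizontal. By
\eqref{eq:nabla}, this means that
\[
d_i(u^{(p)})=s_i(u^{(p)})=\tilde u^{(p)}
\]
for any lift $\tilde u\in\w(\pd_iX)$ of $u$. This is the hypothesis of
Lemma~\ref{lem:lift} for the two functors in \eqref{eq:conn}, with $r$ given by
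$d_i$. So $d_i$ extends to $\Bb$ in this case too.

In both cases, Lemma~\ref{lem:flat} now gives a differential fibre functor on
$\Bb$ extending $(\w',d)$, contrary to maximality. Hence $\Cc'=\Cc$, and
$\Cc\simeq\Rep_G$ by~\ref{dif:neutral}.\qed

\point[Proof of Theorem~\ref{thm:main}: necessity]\label{proof:nec}
Assume that all differential Tannakian categories over $K$ are neutral. We use
one family of categories for each condition.

(a) Let $L/K$ be finite separable, and let $\beta\in\Br(L)$. The map
$\Br(L^p)\to\Br(L)$ is surjective. Indeed, $(L^s)^\times/((L^s)^\times)^p$ is
killed by $p$, so its $H^2$ vanishes, as a field of characteristic $p$ has
$p$-cohomological dimension at most one (\cite[II.2.2]{Ser}). Lift $\beta$ to
$\beta_1\in\Br(L^p)=H^2(K^p,T)$, where $T$ is the Weil restriction of
$\mathbb{G}_m$ from $L^p$ to $K^p$. Let $(R_1,A_1)$ be a Hopf algebroid over
$K^p$ presenting a gerbe with class $\beta_1$. The $\delta_i$ act on
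$(K\Ten_{K^p}R_1,K\Ten_{K^p}A_1)$ through the first factor.
Example~\ref{ex:groupoid} gives a differential Tannakian category whose gerbe
has class $\beta$. It has a fibre functor over $K$, so $\beta=0$.

(b) Let $M$ be a $\Dd$-module of dimension $n$. Identify it with the space of
row vectors, with operators $b\mapsto\delta_i(b)+bA_i$. Let
$R=K[y,\det(y)^{-1}]$, where $y$ is an $n\times n$ matrix of variables, with the
commuting derivations $\delta_i(y)=A_iy$. Let $\GL_n$, with constant matrix
coordinates, act on $\Spec R$ by $y\cdot h=yh^{[p]}$, where $h^{[p]}$ is the
matrix of $p$-th powers of the entries of $h$. This action is compatible with
the derivations. It is transitive in the flat topology, since Frobenius is
faithfully flat on $\GL_n$. By Example~\ref{ex:groupoid}, the equivariant vector
bundles on $\Spec R$ form a differential Tannakian category.

Let $X$ be the bundle $R^n$ of row vectors, with standard basis $f_k$, whose
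invariant sections are the $\phi$ with $\phi(y\cdot h)=\phi(y)h$. In the basis
$f_k^{(p)}$, the rows of $y$ are invariant sections of $F^*X$. So $F^*X$ is a sum
of copies of $\1$, and $\Hom(\1,F^*X)=\{by:b\in K^n\}$. We have
$s_i(f_k^{(p)})=1\Ten f_k^{(p)}$. Therefore, for $g=by$,
\[
\pd_i(g)(1)-s_i(g)=\iota_i\,\delta_i(by)
=\iota_i\bigl((\delta_i(b)+bA_i)y\bigr).
\]
Let $(\w,d)$ be a differential fibre functor over $K$. Then
$\w(F^*X)=\Hom(\1,F^*X)$, and $d_i(g)=\pd_i(g)(1)$ by naturality. So the
$\Dd$-module $\w(F^*X)$ of~\ref{dif:can} is isomorphic to $M$. By
\eqref{eq:horizontal}, it is spanned by the horizontal vectors $v^{(p)}$.

(c) Let $M$ be a $\Dd$-module, and let $\kappa_{ij}\in V=\Hom_K(M,K)$ be an
alternating family satisfying \eqref{eq:cocycle}. The vector group
$G=\Spec\Sym(M)$ is a differential group scheme with Lie algebra $V$. Let
$(\w,d)$ be the forgetful differential fibre functor of $\Rep_G$. Since $G$ is
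commutative, each $x\in V$ acts as a natural endomorphism $x_X$ of the objects
$X$ of $\Rep_G$. Computing on matrix coefficients gives
\[
[d_i,x]=\iota_i\nabla_i(x),\qquad
\pd_i(x_X)=(x+\eps_i\nabla_ix)_{\pd_iX}.
\]
Replace $c_{ij}$ by $c_{ij}\circ(1+\eps_i\eps_j\kappa_{ij})$. By the second
formula, the two isomorphisms $\pd_i\pd_j\pd_l\to\pd_l\pd_j\pd_i$ now differ by
$\pm\eps_i\eps_j\eps_l$ times the left side of \eqref{eq:cocycle}. So we have a
new differential structure on the same Tannakian category.

As $G$ is a product of copies of $\mathbb{G}_a$, its torsors over $K$ are
trivial, and every fibre functor over $K$ is isomorphic to $\w$. The connections
on $\w$ are the maps $d_i+\iota_ix_i$ with $x_i\in V$. By the first formula,
they are flat for the new structure exactly when
$\kappa_{ij}+\nabla_ix_j-\nabla_jx_i=0$. Hence the class of $\kappa$ in
$\Ext^2_\Dd(M,K)$ is zero.\qed

\medskip
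We call a differential field \emph{differentially closed} if it is
existentially closed among fields with $m$ commuting derivations.

\begin{cor}\label{cor:closed}
Every differential Tannakian category over a differentially closed field of
characteristic $p$ is equivalent to $\Rep_G$ for a differential group scheme
$G$. Over an arbitrary differential field of characteristic $p$, every
differential Tannakian category has a differential fibre functor over a
differential extension field.
\end{cor}
\begin{proof}
Every differential field has a differentially closed extension, so the second
statement follows from the first by extension of scalars. Let $K$ be
differentially closed. It is separably closed, because derivations extend
uniquely to separable algebraic extensions. This gives (a). Any finite
dimensional $\Dd$-module has a horizontal basis over the fraction field of the
ring $R$ in~\ref{proof:nec}(b), namely the rows of $y^{-1}$. It therefore has one
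over $K$, which gives (b).

For (c), we show by Baer's criterion that $K$ is an injective $\Dd$-module. Let
$I\subseteq\Dd$ be a left ideal and $f\colon I\to K$ a homomorphism. Let
$N\supseteq K$ be the pushout of $f$ along $I\subseteq\Dd$. The quotient of
$\Sym_K(N)$ that identifies $1\in K\subseteq N$ with the unit is a polynomial
ring with commuting derivations. In it, the image $z$ of $1\in\Dd$ satisfies
$P(z)=f(P)$ for all $P\in I$. Since $\Dd$ is Noetherian, this amounts to a finite
system. It has a solution in $K$, so $f$ extends to $\Dd$.
\end{proof}

\begin{remark}\label{rem:perfect}
Let $m\ge1$. Condition (b) implies that for each $n$ the system
$\delta_1^ny=\delta_2y=\dots=\delta_my=0$ has $n$ solutions in $K$ that are
independent over the constants. So $[K:K^p]$ is infinite. Thus there are
non-neutral differential Tannakian categories over every perfect field, even an
algebraically closed one, and over every function field over a perfect field.
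By~\ref{proof:nec}(b), they may be taken to have finite automorphism group
schemes.
\end{remark}

\begin{remark}\label{rem:unique}
For $m\ge1$, there is no field over which differential fibre functors are always
unique. Take $G=\alpha_p$ with constant coordinate, and let $x$ be the standard
generator of its Lie algebra. The forgetful functor of $\Rep_G$ carries the two
flat systems $(d_1,d_2,\dots,d_m)$ and $(d_1+\iota_1x,d_2,\dots,d_m)$. They are
not isomorphic over any differential field $L$, since $\alpha_p(L)$ is trivial.
\end{remark}

\section{Iterative derivations}\label{iter}
In this section we prove the analogous theorem for iterative (Hasse--Schmidt)
derivations. Here Frobenius removes the differential structure altogether, and
the problem reduces to the case $m=0$ of Theorem~\ref{thm:main}.

\point[Iterative fields and categories]
A system of $m$ commuting iterative derivations on $K$ is a homomorphism
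$\tau\colon K\to K[[t_1,\dots,t_m]]$ that defines an action of the formal group
$\widehat{\mathbb{G}}_a^m$ on $\Spec K$. Equivalently, it is a compatible system
of actions of the finite group schemes $\alpha_{p^n}^m$. We call $K$
\emph{strict} if the coefficients of $t_1,\dots,t_m$ in $\tau$ form a basis of the
space of all derivations of $K$. Examples are $k(x_1,\dots,x_m)$ and $k((x))$,
for $k$ perfect, with the Taylor expansion, and the separably closed fields
studied by Ziegler \cite{Zie}.

An \emph{iterative Tannakian category} over $K$ is a Tannakian category together
with a compatible system of actions of the $\alpha_{p^n}^m$ on its gerbe, lying
over the actions on $\Spec K$. An \emph{iterative fibre functor} is a $K$-point of
the gerbe with a compatible system of equivariant structures. These are the
notions of \cite{Kam13} for the additive formal group, expressed through the
gerbe. By the main theorem of that paper, a category with an iterative fibre
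functor is the category of representations of an iterative group scheme.

\begin{theorem}\label{thm:iter}
Let $K$ be a strict iterative field of characteristic $p$. Every iterative
Tannakian category over $K$ has an iterative fibre functor over $K$ if and only
if $\dim K\le1$.
\end{theorem}
\begin{proof}
Put $K_n=K^{p^n}$. Strictness gives $[K:K_n]=p^{mn}$. The homomorphism
\[
K\Ten_{K_n}K\to K[t_1,\dots,t_m]/(t_1^{p^n},\dots,t_m^{p^n}),
\qquad a\Ten b\mapsto a\tau(b),
\]
is surjective modulo the square of the maximal ideal, again by strictness. So it
is surjective, and it is an isomorphism by comparing dimensions. Thus $\Spec K$
is a torsor under $\alpha_{p^n}^m$ over $K_n$.

By flat descent, an iterative structure on an affine gerbe $\Gg_0$ is the same as
a sequence of affine gerbes $\Gg_n$ over $K_n$, with equivalences
$\Gg_{n+1}\Ten_{K_{n+1}}K_n\simeq\Gg_n$. An iterative fibre functor is a sequence
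of points $x_n\in\Gg_n(K_n)$, with isomorphisms $x_{n+1}\Ten K_n\simeq x_n$.

Assume that $\dim K\le1$. Transport $\Gg_n$ to a gerbe $\Hh_n$ over $K$, using
the isomorphism $K\to K_n$, $a\mapsto a^{p^n}$. The inclusion
$K_{n+1}\subseteq K_n$ becomes the Frobenius of $K$, so $\Hh_n$ is the Frobenius
twist of $\Hh_{n+1}$. Let $f_n\colon\Hh_{n+1}\to\Hh_n$ be the relative Frobenius.
On $R$-points it is base change along the Frobenius of $R$. In particular, on
$K$-points it is the functor $\Gg_{n+1}(K_{n+1})\to\Gg_n(K_n)$ above.

Let $\Cc_\infty$ be the colimit of the categories of vector bundles on the
$\Hh_n$, along the exact $K$-linear tensor functors $f_n^*$. It is a tensor
category over $K$, and its fibre functors over $R$ are the compatible sequences
of $R$-points of the $\Hh_n$. Choose a perfect field $L\supseteq K$ over which
$\Hh_0$ has a point. Each $f_n$ is an equivalence on $L$-points, so this point
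lifts to a compatible sequence. Hence $\Cc_\infty$ is Tannakian. By
Theorem~\ref{thm:main} with $m=0$, where (b) and (c) are vacuous, it has a fibre
functor over $K$. This is an iterative fibre functor of the original category.

Conversely, let $L/K$ be finite separable and $\beta_0\in\Br(L)$. As
in~\ref{proof:nec}(a), there are classes $\beta_n\in\Br(L^{p^n})$, each the image
of the next. Let $\Gg_n$ be a gerbe with class $\beta_n$, banded by the Weil
restriction of $\mathbb{G}_m$ from $L^{p^n}$ to $K_n$. Then
$\Gg_{n+1}\Ten K_n\simeq\Gg_n$, so $\Gg_0$ has an iterative structure. If it has
an iterative fibre functor, it has a $K$-point, and $\beta_0=0$.
\end{proof}

\begin{remark}
By the theorems of Tsen and Lang, Theorem~\ref{thm:iter} applies to
$\overline{\FF}_p(x)$ and $\overline{\FF}_p((x))$. Over the same fields, with
only the first derivative, the corresponding statement is false by
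Remark~\ref{rem:perfect}. In \cite{Kam13}, the Galois group of a linear
difference equation with an iterative parameter is defined under the assumption
that the fixed field is separably closed of imperfection degree one. We now see
that it is enough for that field to be strict and of dimension at most one.
\end{remark}

\end{document}
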